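\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\odd}{odd}
\newcommand{\E}{\mathbb{E}}

\title{Graphs with Small Matching Gap:\\ An Approximate Tutte--Berge Formula for Maximal Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumner proved that $K_{2n}$ and $K_{n,n}$ are the only connected graphs in which every maximal matching is perfect. We extend this theorem to all graphs by a min--max formula that holds up to an absolute constant factor. If every maximal matching misses at most $k$ vertices, then after the deletion of $O(k)$ vertices the same conclusion, with $O(k)$ in place of $k$, follows from parity, bipartite balance and the absence of large independent sets alone. We deduce a structure theorem, with linear bounds, for graphs whose maximal matchings differ in size by at most $k$. In particular, the description of triangle-free equimatchable graphs by B\"uy\"uk\c{c}olak, G\"oz\"upek and \"Ozkan extends to every $k$ after the deletion of $O(k^2/\log k)$ vertices, and this order is best possible. We also show that, for each fixed $k$, graphs with matching gap at most $k$ can be recognized in polynomial time.
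\end{abstract}

\section{Introduction}

A graph is \emph{equimatchable} if its maximal matchings all have one size, so that the greedy algorithm always finds a maximum matching. More generally, the \emph{matching gap} $\mu(G)$ is the difference between the largest and the smallest size of a maximal matching of $G$. The largest size is described by the Tutte--Berge formula. The smallest size is NP-hard to compute \cite{YG}. This paper asks what forces the smallest size to be large.

The case $\mu(G)=0$ has been studied since Gr\"unbaum \cite{Gr} asked for a characterization in 1974. In 1979, Sumner \cite{Su} showed that the connected equimatchable graphs with a perfect matching are $K_{2n}$ and $K_{n,n}$. Lesk, Plummer and Pulleyblank \cite{LPP} described equimatchable graphs through the Gallai--Edmonds decomposition and recognized them in polynomial time; a faster algorithm is due to Demange and Ekim \cite{DE}. Later work treats factor-critical graphs with a given cut \cite{Fa,EK}, graphs of girth at least five \cite{FHV}, claw-free graphs \cite{AAEGS} and regular graphs \cite{ZZDLM}. B\"uy\"uk\c{c}olak, G\"oz\"upek and \"Ozkan \cite{BGO} showed that every connected triangle-free equimatchable graph is bipartite or is obtained from a fixed graph on $11$ vertices by deleting and duplicating vertices.

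Much less is known for positive gap. The parameter $\mu$ was introduced by Deniz, Ekim, Hartinger, Milani\v{c} and Shalom \cite{DEHMS}. They characterized $\mu(G)=1$ by a condition on the maximal matchings that have an augmenting path of length three, and proved that computing $\mu$ is W[1]-hard. They also gave algorithms that run in polynomial time when both $\mu$ and a second parameter are bounded. To our knowledge, no description of the graphs themselves was available for any positive gap.

In this paper we give such a description for all values of the gap at once. Let $u(G)$ be the largest number of vertices missed by a maximal matching. The missed vertices form an independent set. In each component, the matched vertices are even in number, and in a bipartite component they are equally divided between the two sides. Let $b(G)$ be the largest size of an independent set that passes these tests. Then $u(G)\le b(G)$; for bipartite graphs this bound is used, for instance, in \cite{DLM}. The bound can be very poor. For $t$ triangles sharing one vertex we have $u=1$ and $b\ge t-1$, although deleting the shared vertex makes $b$ zero. Our main result (Theorem~\ref{thm:main}) is that deleting a few vertices always repairs it:
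\[
u(G)\ \le\ \min_{X\subseteq V(G)}\bigl(|X|+b(G-X)\bigr)\ \le\ 437\,u(G)\qquad\text{for every graph }G.
\]
Sumner's theorem is the case $u(G)=0$. The constant does not depend on the order, the degrees or the number of components. The main step towards it is a fixed-point argument that produces all of $X$ at once in the bipartite case.

From this formula we derive a structure theorem for $\mu$ (Theorem~\ref{thm:gap}). After the deletion of $O(\mu(G))$ vertices, each component is equimatchable, or is a bipartite graph with simple pendant pieces, or has small independence number. For triangle-free graphs this extends the result of \cite{BGO} to every gap, with an optimal error term (Corollary~\ref{cor:tf}). Finally, we recognize graphs of bounded gap in polynomial time without the second parameter needed in \cite{DEHMS} (Theorem~\ref{thm:alg}).

Section~\ref{sec:pre} collects notation and basic facts. Section~\ref{sec:pm} treats graphs with a perfect matching, first bipartite and then arbitrary ones. Section~\ref{sec:dec} analyzes the Gallai--Edmonds structure of a graph with small gap. Section~\ref{sec:main} contains the main theorems and the algorithm, and Section~\ref{sec:con} lists open questions.

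\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $N(S)$ for the set of vertices with a neighbor in $S$, $\alpha(G)$ for the independence number, and $\odd(G)$ for the number of components of odd order. A matching $M$ \emph{saturates} the vertices of $V(M)$ and \emph{exposes} the others. Let $\nu(G)$ and $\gamma_e(G)$ be the largest and the smallest size of a maximal matching, and put
\[
\df(G)=|V(G)|-2\nu(G),\qquad u(G)=|V(G)|-2\gamma_e(G),\qquad \mu(G)=\tfrac12\bigl(u(G)-\df(G)\bigr).
\]
A graph $G$, possibly empty or disconnected, is \emph{randomly matchable} if $u(G)=0$. It is \emph{factor-critical} if $G-v$ has a perfect matching for every vertex $v$. Given a perfect matching $M$, we denote the partner of a vertex $v$ by $v'$. \emph{Switching} along an $M$-alternating path that begins and ends with edges of $M$ means taking the symmetric difference with that path. This exposes exactly its two ends.

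\begin{definition}
An independent set $I$ of $G$ is \emph{feasible} if, for every component $K$ of $G$, the set $V(K)\setminus I$ has even size and, when $K$ is bipartite, has equally many vertices in the two partite sets of $K$. The largest size of a feasible independent set is denoted by $b(G)$.
\end{definition}

The vertices exposed by a maximal matching form a feasible set, so $u(G)\le b(G)$. The parameters $u$, $\mu$ and $b$ are additive over components. For a connected graph $K$ we have
\begin{equation}\label{eq:ba}
\alpha(K)-1\le b(K)\ \text{ if $K$ is not bipartite},\qquad b(K)\le 2(\alpha(K)-1)\ \text{ if $K$ has even order}.
\end{equation}
The second bound holds because $b(K)$ is then an even number not exceeding $\alpha(K)$.

We use the theorems of K\"onig, Menger and Brouwer, and the following form of the Tutte--Berge formula.

\begin{theorem}[see \cite{LP}]\label{thm:TB}
For every graph $G$, $\df(G)=\max_{Y\subseteq V(G)}(\odd(G-Y)-|Y|)$. The maximum is attained by a set $Y$ such that all components of $G-Y$ are factor-critical.
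\end{theorem}

The next lemma consists of standard observations.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] $u(G)=\max(|I|-\df(G-I))$, where $I$ ranges over the independent sets.
\item[(b)] Deleting a vertex changes each of $u$ and $\mu$ by at most one.
\item[(c)] $u(G-V(M))\le u(G)$ for every matching $M$.
\item[(d)] If a matching exposes a set $S$ and saturates $N(S)$, then so does every matching that contains it. In particular, $|S|\le u(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend a maximum matching of $G-I$ to a maximal matching of $G$. Each new edge joins $I$ to one of the $\df(G-I)$ exposed vertices of $G-I$. Hence at least $|I|-\df(G-I)$ vertices stay exposed. Equality holds when $I$ is the set exposed by a smallest maximal matching.

(b) Deleting a vertex $v$ changes $\df$ by at most one. So replacing $(G,I)$ by $(G-v,I\setminus\{v\})$ changes $|I|-\df(G-I)$ by at most one. Now use (a) and the definition of $\mu$.

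(c) Adding $M$ to a maximal matching of $G-V(M)$ gives a maximal matching of $G$.

(d) No edge incident with $S$ can be added.
\end{proof}

\section{Structure of Graphs with a Perfect Matching}\label{sec:pm}

Throughout this section, $G$ is a graph with a perfect matching $M$, and $k=u(G)$.

\subsection{Bipartite Graphs}

Suppose that $G$ has partite sets $A$ and $B$, and let $e_A\in A$ and $e_B\in B$ be the ends of $e\in M$. Let $\Gamma$ be the digraph with vertex set $M$ that has an arc from $e$ to $f\ne e$ whenever $e_Bf_A\in E(G)$. Adjacency and components in $\Gamma$ refer to the underlying undirected graph.

A pair $(S,T)$ of subsets of $M$ is \emph{open} if $\{e_A:e\in S\}\cup\{f_B:f\in T\}$ is independent. Equivalently, $S\cap T=\emptyset$ and no arc goes from $T$ to $S$. A \emph{signing} is a map $\sigma:M\to\{-1,0,1\}$ such that $\sigma(e)\sigma(f)\ge0$ for all adjacent $e,f$. It is \emph{thin} if it has at most $k$ zeros. Note that a pointwise product of signings is a signing.

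\begin{lemma}\label{lem:thin}
For every open pair $(S,T)$ there is a thin signing that is nonnegative on $S$ and nonpositive on $T$.
\end{lemma}

\begin{proof}
A directed path in $\Gamma$ from $e\in S$ to $f\in T$ corresponds to an $M$-alternating path of $G$ with ends $e_A$ and $f_B$. Switching along $t$ disjoint such paths exposes an independent set of size $2t$, so $2t\le k$. By Menger's theorem, a set $Z_1$ of size at most $k/2$ meets all directed paths from $S$ to $T$.

Let $U$ be the set of vertices reachable from $S\setminus Z_1$ in $\Gamma-Z_1$, and let $U'=M\setminus(U\cup Z_1)$. Then $T\subseteq U'\cup Z_1$, and no arc goes from $U$ to $U'$. Thus $(U',U)$ is open. By the first paragraph, a set $Z_2$ of size at most $k/2$ meets all arcs from $U'$ to $U$. Take the value $1$ on $U\setminus Z_2$, the value $-1$ on $U'\setminus Z_2$, and $0$ elsewhere.
\end{proof}

Lemma~\ref{lem:thin} deals with one open pair at a time, and applying it repeatedly accumulates deleted vertices. To avoid this, we look for a random thin signing whose distribution is almost preserved by multiplication. The idea is suggested by the classical fact that an idempotent probability measure on a finite group is uniform on a subgroup, and by the self-correction arguments of \cite{BLR}. The random threshold below is a standard device from the rounding of linear programs.

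\begin{proposition}\label{prop:bip}
If $G$ is bipartite, then there is a set $X\subseteq V(G)$ with $|X|+b(G-X)\le182k$.
\end{proposition}

\begin{proof}
We first fix two kinds of thin signings.

For a signing $\tau$, the pair $(\tau^{-1}(1),\tau^{-1}(-1))$ is open. By Lemma~\ref{lem:thin}, we can fix a thin signing $c(\tau)$ that agrees with $\tau$ wherever both are nonzero.

Let $Z\subseteq M$. In each component $C$ of $\Gamma-Z$, choose an open pair $(S_C,T_C)$ with $|S_C|=|T_C|$ as large as possible, and put $h(Z)=\sum_C|S_C|$. The components of $\Gamma-Z$ correspond to those of $G-V(Z)$, and each of the latter has partite sets of equal size. Therefore
\begin{equation}\label{eq:h}
b(G-V(Z))=2h(Z).
\end{equation}
The pair $(\bigcup_C S_C,\bigcup_C T_C)$ is open. Fix a thin signing $\rho_Z$ given for it by Lemma~\ref{lem:thin}.

Let $\Delta$ be the simplex of probability distributions on the finite nonempty set of thin signings. For $(p,q)\in\Delta\times\Delta$ and $e\in M$, define
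\[
w(e)=3\Pr_{\sigma\sim p}[\sigma(e)=0]+\Pr_{\rho\sim q}[\rho(e)=0].
\]
Then $\sum_e w(e)\le4k$. Put $Z_\theta=\{e:w(e)>\theta\}$. Let $\sigma_1,\sigma_2\sim p$ and $\rho\sim q$ be independent, and let $\theta$ be uniform on $[0,1/18]$. Consider the map
\[
(p,q)\ \longmapsto\ \bigl(\text{distribution of }c(\sigma_1\sigma_2\rho),\ \ \text{distribution of }\rho_{Z_\theta}\bigr).
\]
Its first coordinate is a polynomial in $(p,q)$. For a fixed set $Z$, the event $Z_\theta=Z$ says that $\max_{e\notin Z}w(e)\le\theta<\min_{e\in Z}w(e)$, and the probability of this is continuous in $w$. So the map is continuous, and by Brouwer's theorem it has a fixed point. From now on $(p,q)$ is this fixed point.

For a signing $\sigma$, let $\hat\sigma$ be obtained by replacing its zeros by $1$. Define
\[
\varphi(e,f)=\E_{\sigma\sim p}\bigl[\hat\sigma(e)\hat\sigma(f)\bigr],\qquad
\psi(e,f)=\E_{\rho\sim q}\bigl[\hat\rho(e)\hat\rho(f)\bigr].
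\]
The signing $\sigma_0=c(\sigma_1\sigma_2\rho)$ has distribution $p$. We have $\hat\sigma_0(e)=\hat\sigma_1(e)\hat\sigma_2(e)\hat\rho(e)$ unless one of $\sigma_0,\sigma_1,\sigma_2,\rho$ vanishes at $e$, which has probability at most $w(e)$. By the independence of $\sigma_1,\sigma_2,\rho$, it follows that
\begin{equation}\label{eq:idem}
\bigl|\varphi(e,f)-\varphi(e,f)^2\,\psi(e,f)\bigr|\le2\bigl(w(e)+w(f)\bigr).
\end{equation}
Let $Z^*=Z_{1/18}$.

\begin{claim}\label{cl:same}
If $e$ and $f$ lie in the same component of $\Gamma-Z^*$, then
\[
\Pr_{\rho\sim q}[\hat\rho(e)\ne\hat\rho(f)]\le\tfrac94\bigl(w(e)+w(f)\bigr).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:same}]
For any $e,f\notin Z^*$, inequality \eqref{eq:idem} gives $\varphi(e,f)\le\varphi(e,f)^2+2/9$. Hence $\varphi(e,f)\le1/3$ or $\varphi(e,f)\ge2/3$.

If $f,g\notin Z^*$ are adjacent, then $\hat\sigma(f)\ne\hat\sigma(g)$ only if $\sigma$ vanishes at $f$ or at $g$. Under $p$ this has probability at most $(w(f)+w(g))/3\le1/27$. Thus $|\varphi(e,f)-\varphi(e,g)|\le2/27<1/3$. Since $\varphi(e,e)=1$, following a path shows that $\varphi(e,f)\ge2/3$ for all $f$ in the component of $e$. For such a pair, \eqref{eq:idem} yields
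\[
\tfrac49(1-\psi)\le\varphi^2(1-\psi)\le\varphi-\varphi^2\psi\le2\bigl(w(e)+w(f)\bigr).
\]
The probability in the claim equals $(1-\psi(e,f))/2$.
\end{proof}

In each component of $\Gamma-Z^*$ choose a vertex minimizing $w$, and let $r(e)$ be the vertex chosen in the component of $e$. For a signing $\rho$, let $m(\rho)$ be the number of $e\notin Z^*$ with $\hat\rho(e)\ne\hat\rho(r(e))$. By Claim~\ref{cl:same},
\begin{equation}\label{eq:m}
\E_{\rho\sim q}[m(\rho)]\le\tfrac92\sum_e w(e)\le18k.
\end{equation}

\begin{claim}\label{cl:adv}
$h(Z_\theta)\le m(\rho_{Z_\theta})+k$ for every $\theta\in[0,1/18]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:adv}]
Write $\rho=\rho_{Z_\theta}$. Since $Z_\theta\supseteq Z^*$, the function $r$ is constant on each component $C$ of $\Gamma-Z_\theta$. Apart from the zeros of $\rho$, we have $\hat\rho=1$ on $S_C$ and $\hat\rho=-1$ on $T_C$. So $m(\rho)$ counts all elements of one of these two sets, except possibly zeros of $\rho$. Sum over $C$, and recall that $\rho$ has at most $k$ zeros.
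\end{proof}

Since $\rho_{Z_\theta}$ has distribution $q$, Claim~\ref{cl:adv} and \eqref{eq:m} give $\E[h(Z_\theta)]\le19k$. Also $\E|Z_\theta|\le18\sum_e w(e)\le72k$. Hence $|Z_\theta|+h(Z_\theta)\le91k$ for some $\theta$. By \eqref{eq:h}, the set $X=V(Z_\theta)$ has the required property.
\end{proof}

\subsection{Arbitrary Graphs}

We now reduce to the bipartite case by examining a single maximum independent set.

\begin{proposition}\label{prop:gen}
There is a union $X$ of edges of $M$ with $|X|\le18k$ such that $G-X$ is the disjoint union of a bipartite graph $G_1$ and a graph $G_2$ with $b(G_2)\le18k$.
\end{proposition}

\begin{proof}
Let $I$ be a maximum independent set. By Lemma~\ref{lem:basic}(a), $\df(G-I)\ge|I|-k$. Applying Theorem~\ref{thm:TB} to $G-I$, we obtain a set $Y_0\supseteq I$ with $\odd(G-Y_0)\ge|Y_0|-k$. In this proof, $D$ always denotes a component of $G-Y_0$.

For each odd $D$, choose an edge $r_Dy_D\in M$ with $r_D\in V(D)$ and $y_D\in Y_0$. Let $R$ be the set of all $r_D$ and $Y$ the set of all $y_D$. Then $|Y_0\setminus Y|\le k$. Delete $Y_0\setminus Y$ together with the partners of its vertices, at most $2k$ vertices in all. Let $W$ be the set of remaining vertices outside $Y\cup R$, and put $W_D=W\cap V(D)$. Now $M$ matches $Y$ with $R$, and it matches each $W_D$ within itself. The set $R$ is independent, and all neighbors of $D$ outside $D$ lie in $Y$.

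We delete further vertices in four rounds, always together with their partners. The symbols $Y,R,W,W_D$ refer to the vertices still present. By Lemma~\ref{lem:basic}(c), the current graph always satisfies $u\le k$.

\begin{claim}\label{cl:Y}
By deleting at most $2k$ vertices we can make $Y$ independent.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:Y}]
Take a maximal matching of $G[Y]$, with $t$ edges. For each of its edges $xz$, switch along $x'xzz'$. This exposes $2t$ vertices of the independent set $R$ and no others, so $2t\le k$. Delete the $4t$ vertices of these paths.
\end{proof}

\begin{claim}\label{cl:W}
By deleting at most $6k$ more vertices we can ensure that no $y_D$ has a neighbor in $W\setminus W_D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:W}]
Let $L$ be a largest matching consisting of edges $y_Dz$ with $z\in W\setminus W_D$. For each such edge of $L$, draw an arc from $D$ to the component containing $z$. The resulting digraph has no loops and has out-degrees at most one. Its underlying graph is therefore $2$-degenerate, and hence $3$-colorable. Let $L'\subseteq L$ consist of the edges whose arcs have their tails in the most frequent color. Then $|L'|\ge|L|/3$, and no component is both a tail and a head of arcs from $L'$.

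Replace the edges of $M$ that meet $V(L')$ by $L'$. If $y_D\in V(L')$, then $r_D$ becomes exposed, while $Y\cup W_D$, which contains all its neighbors, stays saturated. Lemma~\ref{lem:basic}(d) gives $|L'|\le k$, so $|L|\le3k$. By K\"onig's theorem, at most $3k$ vertices meet all the unwanted edges. Delete them and their partners.
\end{proof}

From now on, the only possible neighbors of $W_D$ outside $W_D$ are $y_D$ and $r_D$. Call a vertex of $Y\cup R$ \emph{anchored} if it has a neighbor in $W$. Call an edge of $G[Y\cup R]$ a \emph{link} if it is not in $M$. A family of links is \emph{scattered} if no edge of $M$ meets two of them. The next two rounds delete no vertex of $W$.

\begin{claim}\label{cl:link1}
By deleting at most $4k$ more vertices we can ensure that there is no link $xz$ with $x'$ anchored.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:link1}]
Take a maximal scattered family $x_1z_1,\dots,x_tz_t$ of links with each $x_i'$ anchored, and let $v_i\in W$ be a neighbor of $x_i'$. The vertices $v_i$ lie in distinct sets $W_D$. Switch along the disjoint paths $v_i'v_ix_i'x_iz_iz_i'$. If $v_i\in W_D$, then $v_i'$ is now the only exposed vertex of $W_D\cup\{x_i,x_i'\}$, and this set contains all its neighbors. So $t\le k$ by Lemma~\ref{lem:basic}(d). Delete all $x_i,x_i',z_i,z_i'$. By maximality, no link of this kind remains.
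\end{proof}

\begin{claim}\label{cl:link2}
By deleting at most $4k$ more vertices we can ensure that there is no link $xz$ with $x$ anchored.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:link2}]
Take a maximal scattered family $x_1z_1,\dots,x_tz_t$ of links with each $x_i$ anchored, and switch along the paths $x_i'x_iz_iz_i'$. By Claim~\ref{cl:link1}, $x_i'$ is incident with no link. So its neighbors lie in $W\cup\{x_i\}$, and they are all saturated. Again $t\le k$, and we delete all $x_i,x_i',z_i,z_i'$.
\end{proof}

Let $X$ be the set of all deleted vertices. Then $|X|\le2k+2k+6k+4k+4k=18k$. Let $G_2$ be the union of the components of $G-X$ that meet $W$, and let $G_1$ be the union of the others. The graph $G_1$ is bipartite, because $Y$ and $R$ are independent.

By Claims~\ref{cl:W}--\ref{cl:link2}, each component $K$ of $G_2$ is contained in $W_D\cup\{y_D,r_D\}$ for some $D$ (in $W_D$, if $D$ is even). As $I\setminus X\subseteq Y$, it contains at most one vertex of $I$. Starting from $I\setminus X$, replace the part in each such $K$ by a maximum independent set of $K$. The result is independent in $G$, so the maximality of $I$ gives
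\[
\sum_{K}\bigl(\alpha(K)-1\bigr)\le|I\cap X|\le|X|/2\le9k.
\]
Each $K$ has a perfect matching. Hence $b(G_2)\le18k$ by \eqref{eq:ba}.
\end{proof}

\section{Decorated Bipartite Graphs}\label{sec:dec}

When $\df(G)$ is large, $u(G)$ says little about $\mu(G)$, and one more family of graphs is needed. This section is a quantitative version of the analysis of Lesk, Plummer and Pulleyblank \cite{LPP}, in which pendant pieces of the following kind appear.

\begin{definition}\label{def:dec}
A connected graph $K$ is a \emph{decorated bipartite graph} if it has a nonempty independent set $Y$ such that, for every component $D$ of $K-Y$:
\begin{enumerate}
\item $D$ is factor-critical;
\item the edges between $D$ and $Y$ have a common end;
\item $D-v$ is randomly matchable for every $v\in V(D)$ with a neighbor in $Y$.
\end{enumerate}
\end{definition}

Connected bipartite graphs are the case in which every $D$ is a single vertex. The other pieces $D$ are described by Sumner's theorem, since each component of $D-v$ is some $K_{2n}$ or $K_{n,n}$.

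The gap of a decorated bipartite graph is determined by two bipartite graphs. Let $K^*$ be obtained from $K$ by contracting each $D$ to one vertex. Let $K^\circ$ be obtained from $K^*$ by deleting those $D$ that contain a vertex with no neighbor in $Y$.

\begin{lemma}\label{lem:dec}
If $K$ is a decorated bipartite graph, then $\mu(K)=\nu(K^*)-\gamma_e(K^\circ)$. If moreover $K$ is triangle-free, then $K$ is bipartite.
\end{lemma}

\begin{proof}
Let $M$ be a maximal matching of $K$. It has at most one edge between $Y$ and a given $D$. If it has such an edge, let $v$ be its end in $D$; otherwise let $v$ be any vertex of $D$ with a neighbor in $Y$. Either $M$ induces a maximal matching of $D-v$, or it matches $v$ to some $z\in V(D)$ and induces a maximal matching of $D-v-z$. We have $u(D-v)=0$, and $u(D-v-z)\le1$ by Lemma~\ref{lem:basic}(b). So $M$ has exactly $(|V(D)|-1)/2$ edges inside $D$. Thus $|M|=s+|Y\cap V(M)|$, where $s=\sum_D(|V(D)|-1)/2$.

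By factor-criticality, every matching of $K^*$ lifts to a matching of $K$ with $s$ more edges. Hence $\nu(K)=s+\nu(K^*)$. A maximal matching of $K^\circ$ lifts to a maximal one if, in each unmatched $D$, we expose a vertex with no neighbor in $Y$ whenever there is one. Hence $\gamma_e(K)\le s+\gamma_e(K^\circ)$.

For the reverse inequality, let $M^\circ$ be the matching of $K^\circ$ induced by $M$. Suppose that $y\in Y$ is exposed by $M$ and is adjacent to $D$ in $K^\circ$. By condition~2, $y$ is adjacent to every vertex of $D$. So $M$ saturates the odd set $V(D)$, and therefore $M^\circ$ saturates $D$. It follows that a maximal matching of $K^\circ$ containing $M^\circ$ has at most $|Y\cap V(M)|$ edges. This proves the formula.

Now let $K$ be triangle-free, and suppose that some $D$ has more than one vertex. Choose $v\in V(D)$ with a neighbor in $Y$. By Sumner's theorem, all components of $D-v$ are complete bipartite, and $v$ has neighbors on at most one side of each. So $D$ is bipartite, which is impossible for a factor-critical graph with more than one vertex.
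\end{proof}

The bipartite graphs that occur here can be very complicated, as the next example shows. A set of vertices of a hypergraph is \emph{independent} if it contains no edge.

\begin{proposition}\label{prop:hyp}
For every hypergraph $H$ with nonempty edges and no isolated vertices, one can construct in polynomial time a bipartite graph whose matching gap is the independence number of $H$.
\end{proposition}

\begin{proof}
For each edge $F$, take a set $W_F$ of $|F|-1$ new vertices and attach a leaf to each. For each $v\in F$, add a vertex $(v,F)$ adjacent to $v$ and to all of $W_F$. The partite set $V(H)\cup\bigcup_FW_F$ can be saturated, so the gap is the largest number of its vertices exposed by a maximal matching. The sets $W_F$ are always saturated. A set $S\subseteq V(H)$ can be left exposed exactly when, for each $F$, the vertices $(v,F)$ with $v\in S$ can be matched into $W_F$. This means that $S$ contains no edge.
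\end{proof}

We return to an arbitrary graph $G$. Fix a set $Y$ as in the second sentence of Theorem~\ref{thm:TB}, and let $D$ range over the components of $G-Y$. Then $\nu(G)=|Y|+\sum_D(|V(D)|-1)/2$. For a matching $M$, let $m_D(M)$ be the number of vertices of $D$ that are exposed or matched into $Y$. This number is odd. Counting the edges of $M$ that meet $Y$ and those that lie inside each $D$, we get
\begin{equation}\label{eq:loss}
\nu(G)-|M|=|Y\setminus V(M)|+|M\cap E(G[Y])|+\sum_D\frac{m_D(M)-1}{2}.
\end{equation}
All terms on the right are nonnegative integers. If $M$ is maximal, their sum is at most $\mu(G)$.

\begin{proposition}\label{prop:gap}
Every graph $G$ has a set $X$ with $|X|\le9\mu(G)$ such that $G-X$ is a disjoint union of decorated bipartite graphs, equimatchable factor-critical graphs, and a graph $F$ with $u(F)\le11\mu(G)$.
\end{proposition}

\begin{proof}
Let $g=\mu(G)$. We bound the size of several matchings by extending them to maximal matchings of $G$ and applying \eqref{eq:loss}. First, the union of smallest maximal matchings of the graphs $D$ gives
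\begin{equation}\label{eq:sum}
\sum_D\mu(D)\le g.
\end{equation}
We delete vertices in three rounds.

\emph{Round 1.} A maximal matching of $G[Y]$ has at most $g$ edges. Delete their ends. The rest of $Y$ is independent.

\emph{Round 2.} A \emph{fork} is a pair of disjoint edges from $Y$ to the same $D$. Take a maximal family of vertex-disjoint forks. If $t$ of them go to $D$, then every matching containing them has $m_D\ge2t+1$. So there are at most $g$ forks, and we delete their vertices, at most $4g$ in all. For each $D$, the remaining edges between $D$ and $Y$ now have a common end. We can therefore \emph{detach} $D$ from $Y$ by deleting at most one vertex. Detach each of the at most $g$ components that have lost a vertex.

\emph{Round 3.} Call a remaining edge $yv$, with $y\in Y$ and $v\in V(D)$, \emph{wasteful} if $D-v$ is not randomly matchable. Take a maximal family of wasteful edges with distinct vertices $y$ and distinct components $D$. To each of them add a maximal matching of $D-v$ that is not perfect. Every extension of the resulting matching has $m_D\ge3$ for these components, so the family has at most $g$ edges. Delete their ends in $Y$ and detach their components. No wasteful edge remains.

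Let $X$ be the set of deleted vertices. Then $|X|\le2g+5g+2g=9g$ and $|X\setminus Y|\le2g+g+g=4g$. Any $D$ that is still attached to $Y$ has lost no vertex. Hence each component of $G-X$ that meets $Y$ satisfies Definition~\ref{def:dec}.

Let $F$ be the union of the graphs $D-X$, over those $D$ that are no longer attached to $Y$ and either meet $X$ or have $\mu(D)\ge1$. All other components of $G-X$ that avoid $Y$ are equimatchable and factor-critical. For each $D$ contributing to $F$, Lemma~\ref{lem:basic}(b) gives
\[
u(D-X)\le1+2\mu(D)+|V(D)\cap X|\le3\mu(D)+2|V(D)\cap X|.
\]
By \eqref{eq:sum}, $u(F)\le3g+8g=11g$.
\end{proof}

\section{Main Theorems and Recognition Algorithm}\label{sec:main}

We can now prove the min--max formula.

\begin{theorem}\label{thm:main}
For every graph $G$,
\[
u(G)\ \le\ \min_{X\subseteq V(G)}\bigl(|X|+b(G-X)\bigr)\ \le\ 437\,u(G).
\]
\end{theorem}

\begin{proof}
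For every $X$, Lemma~\ref{lem:basic}(b) gives $u(G)\le|X|+u(G-X)\le|X|+b(G-X)$.

For the other inequality, let $X_0$ be the set exposed by a maximum matching $M$. Then $|X_0|\le u(G)$, and $k=u(G-X_0)\le2u(G)$ by Lemma~\ref{lem:basic}(b). Apply Proposition~\ref{prop:gen} to $G-X_0$ and $M$, obtaining a set $X_1$ and graphs $G_1$, $G_2$. The vertex set of $G_1$ is a union of edges of $M$. So $G_1$ has a perfect matching, and $u(G_1)\le k$ by Lemma~\ref{lem:basic}(c). Proposition~\ref{prop:bip} gives a set $X_2$ with $|X_2|+b(G_1-X_2)\le182k$. For $X=X_0\cup X_1\cup X_2$ we obtain
\[
|X|+b(G-X)\le u(G)+18k+18k+182k\le437\,u(G).\qedhere
\]
\end{proof}

If $u(G)=0$, the theorem says that $b(G)=0$, which means that every component is some $K_{2n}$ or $K_{n,n}$. The proof does not use Sumner's theorem, so it recovers that theorem. If $G$ is $(437u(G)+1)$-connected, then $G-X$ is connected. In that case either $\alpha(G)\le437u(G)+1$, or $G$ can be made bipartite by deleting at most $437u(G)$ vertices.

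The corresponding result for the matching gap is as follows. A \emph{decomposition} of $G$ consists of a set $X\subseteq V(G)$ and a partition of the components of $G-X$ into three classes:
\begin{description}
\item[(i)] a class $\mathcal E$ of equimatchable factor-critical graphs;
\item[(ii)] a class $\mathcal B$ of decorated bipartite graphs;
\item[(iii)] a class $\mathcal A$ of arbitrary graphs.
\end{description}
Its \emph{cost} is $|X|+\sum_{K\in\mathcal A}(\alpha(K)-1)+\sum_{K\in\mathcal B}\mu(K)$. By Lemma~\ref{lem:dec}, the last sum involves only bipartite graphs.

\begin{theorem}\label{thm:gap}
Every decomposition of a graph $G$ has cost at least $\mu(G)$. Conversely, $G$ has a decomposition of cost at most $10^4\mu(G)$ in which
\[
|X|+\sum_{K\in\mathcal A}\bigl(\alpha(K)-1\bigr)\le5000\,\mu(G).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $\mu(G)\le|X|+\sum_K\mu(K)$, where $K$ ranges over the components of $G-X$. The first statement follows, since $\mu(K)\le\lfloor\alpha(K)/2\rfloor\le\alpha(K)-1$.

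Let $g=\mu(G)$. Take a set $X_1$ and a graph $F$ from Proposition~\ref{prop:gap}. By Theorem~\ref{thm:main}, there is $X_2\subseteq V(F)$ with $|X_2|+b(F-X_2)\le437\cdot11g=4807g$. Put $X=X_1\cup X_2$. Place the non-bipartite components of $F-X_2$ in $\mathcal A$ and the bipartite ones in $\mathcal B$. Place the other components of $G-X$ in $\mathcal E$ or $\mathcal B$, according to Proposition~\ref{prop:gap}. By \eqref{eq:ba},
\[
|X|+\sum_{K\in\mathcal A}\bigl(\alpha(K)-1\bigr)\le9g+4807g=4816g.
\]
Finally, $\sum_{K\in\mathcal B}\mu(K)\le\mu(G-X)\le g+|X|\le4817g$. So the cost is at most $9633g$.
\end{proof}

For triangle-free graphs, the class $\mathcal A$ can be removed altogether. We use the fact that the Ramsey number $R(3,t)$ has order $t^2/\log t$ \cite{AKS,Ki}.

\begin{corollary}\label{cor:tf}
Let $k\ge2$, and let $G$ be a triangle-free graph with $\mu(G)\le k$. Then one can delete $O(k^2/\log k)$ vertices so that every remaining component is bipartite or is one of the non-bipartite triangle-free equimatchable graphs described in \cite{BGO}. The order $k^2/\log k$ is best possible.
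\end{corollary}

\begin{proof}
Take the decomposition from Theorem~\ref{thm:gap}. The members of $\mathcal E$ are equimatchable, and the members of $\mathcal B$ are bipartite by Lemma~\ref{lem:dec}. A member of $\mathcal A$ with $\alpha=1$ is $K_1$ or $K_2$. The independence numbers of the other members of $\mathcal A$ add up to at most $10^4k$. Each of these members $K$ has $O(\alpha(K)^2/\log\alpha(K))$ vertices, so together they have $O(k^2/\log k)$ vertices. Delete them and $X$.

For the lower bound, take a triangle-free graph $G$ with $\alpha(G)\le2k$ and $\Omega(k^2/\log k)$ vertices. Then $\mu(G)\le k$. By \cite{BGO}, every connected non-bipartite triangle-free equimatchable graph arises from a graph on $11$ vertices by deleting and duplicating vertices, and is therefore $11$-colorable. So at most $22k$ vertices of $G$ can remain.
\end{proof}

We turn to recognition. Identity \eqref{eq:loss} shows that a large gap always has a small witness, and Algorithm~\ref{alg} searches for one.

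\begin{algorithm}[H]
\caption{Deciding whether the matching gap is at least $k$}\label{alg}
\begin{algorithmic}[1]
\Require A graph $G$ and an integer $k\ge1$.
\State Compute $\nu(G)$.
\ForAll{independent sets $S$ and matchings $P$ of $G-S$ with $|S|+|P|\le2k$}
\If{$G-S$ has a matching that contains $P$ and saturates $N(S)$}\label{step:test}
\State Extend one such matching to a maximal matching $M'$ of $G$.
\If{$|M'|\le\nu(G)-k$} \Return \textbf{true}
\EndIf
\EndIf
\EndFor
\State \Return \textbf{false}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For a graph $G$ with $n$ vertices and $m$ edges, Algorithm~\ref{alg} decides whether $\mu(G)\ge k$ in time $O((n+m)^{2k}n^3)$. In particular, graphs of matching gap at most $k$ can be recognized in polynomial time for every fixed $k$.
\end{theorem}

\begin{proof}
A positive answer is certified by $M'$. Conversely, suppose that $M$ is a maximal matching with $\nu(G)-|M|\ge k$. By \eqref{eq:loss}, we can select $k$ disjoint objects, each of one of the following types:
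\begin{itemize}
\item an exposed vertex of $Y$;
\item an edge of $M$ inside $Y$;
\item a pair of vertices of one component $D$, each of which is exposed or matched into $Y$.
\end{itemize}
Let $S$ be the set of exposed vertices occurring in these objects. Let $P$ be the set of edges of $M$ that meet them. Then $S$ is independent, $|S|+|P|\le2k$, and $M$ shows that $(S,P)$ passes the test in line~\ref{step:test}.

The matching $M'$ found for this pair contains $P$, and it exposes $S$ by Lemma~\ref{lem:basic}(d). If $t$ pairs were selected from $D$, then $m_D(M')\ge2t$, and hence $m_D(M')\ge2t+1$ because this number is odd. Applying \eqref{eq:loss} to $M'$ gives $\nu(G)-|M'|\ge k$. So the algorithm returns true.

There are $O((n+m)^{2k})$ pairs $(S,P)$. Line~\ref{step:test} is one maximum weight matching computation in $G-S-V(P)$, where the weight of an edge is its number of ends in $N(S)$. This takes time $O(n^3)$.
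\end{proof}

The exponent must grow linearly with $k$. Indeed, Proposition~\ref{prop:hyp}, like the reduction in \cite{DEHMS}, turns the independence number of a graph into a matching gap. Under the Exponential Time Hypothesis there is therefore no algorithm with running time $f(k)\,n^{o(k)}$, even for bipartite graphs \cite{CHKX}.

\section{Conclusion and Open Questions}\label{sec:con}

Theorem~\ref{thm:main} determines, up to a constant factor, how many vertices the greedy algorithm can leave unmatched. After the deletion of a comparable number of vertices, only parity, bipartite balance and independent sets matter. Theorem~\ref{thm:gap} carries this over to the matching gap, and Corollary~\ref{cor:tf} shows that the triangle-free classification of \cite{BGO} is stable. Theorem~\ref{thm:gap} keeps equimatchable components and bipartite graphs as building blocks. By Proposition~\ref{prop:hyp}, the latter can encode the independence number of any hypergraph.

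We have not tried to optimize the constants, and it would be interesting to find the best one in Theorem~\ref{thm:main}. It is at least $3$, since $u(C_7)=1$, while $|X|+b(C_7-X)$ is always odd and never equal to $1$. A second question is algorithmic, because our proof obtains $X$ from Brouwer's theorem. Given an oracle for $b$, can a set $X$ with $|X|+b(G-X)=O(u(G))$ be found in polynomial time?

\end{document}
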